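\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries(#2) }\thmname{#1}}
\newtheoremstyle{upright}{}{}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries(#2) }\thmname{#1}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{upright}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hpg}[thm]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dfl}{\mathsf{D}^{\mathrm{fl}}}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
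\newcommand{\rank}{\operatorname{rank}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\title[Growth spectra and totally acyclic complexes]
{Growth spectra, Gorenstein rings, and totally acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Betti number, compactly generated category, Gorenstein ring,
homotopy category, totally acyclic complex}
\subjclass[2020]{13D02, 13D07, 13D09, 13H10, 16E05}

\begin{document}

\begin{abstract}
To a commutative noetherian local ring $R$ we attach a finite multiset of
positive real numbers. It records the rates at which almost exact complexes
of finitely generated free modules can grow or decay. We prove that $R$ is
Gorenstein if and only if this multiset is invariant under $t\mapsto 1/t$.
Together with compact generation of $\sK(\Proj\,R)$, the method shows that,
over every local ring, each module of infinite projective dimension with
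subexponential Betti numbers is detected by a totally acyclic complex.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $(R,\m,k)$ be a commutative noetherian local ring. The homotopy category
$\sK(\Proj\,R)$ is compactly generated by \cite[thm.\,2.4]{J1}. Holm and
J{\o}rgensen \cite{HJ} extended this to many other classes of modules, and
their study was continued in \cite{N2,Sto}. It was motivated by two theorems
on totally acyclic complexes over rings with a dualizing complex. Each of
them leaves a basic question open.

\medskip\noindent
By \cite[cor.\,5.5]{IK}, the ring $R$ is Gorenstein precisely when all
acyclic complexes of projective modules are totally acyclic. Here one must
allow modules of infinite rank, as the rings with $\m^2=0$ show. Can the
Gorenstein property nevertheless be read off from the exactness of complexes
of finite rank?

\medskip\noindent
By \cite{J2}, the Gorenstein projective modules are precovering, so there is
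a Tate theory over $R$. This theory can be zero even though $R$ is singular,
cf.~\cite[prop.\,6.1]{IK}. Which modules is it guaranteed to detect?

\medskip\noindent
In this paper we answer the first question, and we show that the answer to
the second includes all modules of infinite projective dimension whose Betti
numbers grow subexponentially. No dualizing complex is needed.

\medskip\noindent
For $t>0$ we define an integer $\alpha_R(t)\geqslant0$. Roughly speaking, it
is the largest number of minimal free complexes, with ranks proportional to
$t^{-n}$, whose tensor product can be made exact up to an arbitrarily small
error. The definition involves neither duals nor injective modules. Our main
result, Theorem \eqref{thm:main}, says that $\sum_t\alpha_R(t)$ is at most
the codepth of $R$, and that
\[
  R \text{ is Gorenstein}
  \quad\Longleftrightarrow\quad
  \alpha_R(t)=\alpha_R(1/t) \text{ for all } t>0 .
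\]
When the symmetry fails, the outermost failure is located at the growth rate
of the Bass numbers of $R$. One may compare this with Stanley's theorem
\cite{St} that a graded Cohen--Macaulay domain is Gorenstein if and only if
its $h$--polynomial is palindromic. The criterion above needs no grading,
and it applies to every local ring.

\medskip\noindent
The point $t=1$ is fixed by the symmetry. One should therefore expect every
local ring to behave like a Gorenstein ring at subexponential scales. Theorem
\eqref{thm:tac} confirms this: if $M$ has infinite projective dimension and
subexponential Betti numbers, then $M\otimes_RT$ has non-zero homology for
some totally acyclic complex $T$ of projective modules. In particular, $R$
has non-projective Gorenstein projective modules. The resolution of $M$ does
not itself provide such a $T$, since even a periodic acyclic complex can have
a non-acyclic dual \cite{HJS}. Compact generation is what produces $T$.

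\medskip\noindent
The closest earlier work that we know is the recent preprint \cite{EG}. It
proves that the Betti numbers of every non-trivial semidualizing complex $C$
grow exponentially. This answers questions of Huneke and of Jorgensen and
Leuschke \cite{JL} on Bass numbers, and we claim no priority for it. We
obtain exponential growth for every complex of infinite projective dimension
in the thick subcategory generated by $R$ and $C$. In the graded case,
Kimura \cite{Ki} relates growth to the zeros of Hilbert series. Our bound on
$\alpha_R$ is an approximate form of Gerko's argument for Tor-independent
modules \cite[thm.\,4.5]{Ge}, see also \cite{AS}, and our averaging over long
intervals is modelled on F{\o}lner sets.

\medskip\noindent
Section \ref{sec:prelim} contains the definitions. The main theorem is proved
in Section \ref{sec:main}, up to an existence result which is established in
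Section \ref{sec:existence}. Section \ref{sec:tac} deals with totally acyclic
complexes, and Section \ref{sec:summary} lists consequences and examples.

\section{Preliminaries}\label{sec:prelim}

\noindent
The conventions of this section remain in force for the rest of the paper.

\begin{hpg}[Setup]
The ring $(R,\m,k)$ is commutative, noetherian and local, and $e$ is its
embedding dimension. Its \emph{codepth} is $c=e-\operatorname{depth}R$.
Tensor products are taken over $R$, complexes are graded homologically, and
$\ell$ denotes length. We put $(-)^*=\Hom_R(-,R)$ and $(-)^\vee=\Hom_R(-,E)$,
where $E$ is the injective hull of $k$.

For a complex $G$ we write $G_{\leqslant a}$ for the subcomplex of terms in
degrees $\leqslant a$. We set $G_{>a}=G/G_{\leqslant a}$ and
$G_{(a,b]}=(G_{>a})_{\leqslant b}$. A \emph{finite complex} will always mean
a non-zero bounded complex $G$ of finitely generated free modules which is
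minimal, that is, $\partial G\subseteq\m G$. We put
$P_G(t)=\sum_n(\rank G_n)\,t^n$.
\end{hpg}

\begin{hpg}[Notation]\label{notation}
Let $\Db$ and $\Dfl$ be the full subcategories of the derived category of $R$
consisting of the complexes whose total homology is finitely generated,
respectively of finite length. The symbols $\inf$ and $\sup$ refer to
homology, and $\thick(-)$ denotes thick closure.

Each $M\in\Db$ has a minimal free resolution $F_M$, with ranks $\beta_n(M)$.
Its \emph{curvature} $\curv M=\limsup_n\beta_n(M)^{1/n}$ is finite,
cf.~\cite[sec.\,4.2]{Av}. If $M$ has infinite projective dimension, then
$\beta_n(M)>0$ for all $n>\sup M$, so $\curv M\geqslant1$. We say that $M$
has \emph{exponential growth} if, for some $\gamma>1$, one has
$\sum_{i\leqslant n}\beta_i(M)\geqslant\gamma^n$ for all $n\gg0$. This implies
$\curv M>1$.

Let $K$ be the Koszul complex on a minimal generating set of $\m$, and put
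$J=K^\vee\cong\Sigma^{-e}K\otimes E$. The homology of $K$ is killed by $\m$
and lies in degrees $0,\dots,c$. We need three standard facts.
\begin{enumerate}
\item[(a)] One has $\thick(K\otimes N)=\thick(N)$ for $N\in\Dfl$. Indeed,
each $x\in\m$ acts nilpotently on $N$, so $N$ is a summand of
$K(x^n)\otimes N\in\thick(K(x)\otimes N)$ for $n\gg0$.
\item[(b)] Put $\mu^n=\rank_k\Ext^n_R(k,R)$. Since
$k\Lot J\cong\RHom_R(k,K)^\vee$, we have
$\beta_n(J)=\sum_i\binom{e}{i}\mu^{n+i}$. So if $R$ is not Gorenstein, then
$J$ has infinite projective dimension and $\curv J=\limsup_n(\mu^n)^{1/n}$.
If $R$ is Gorenstein, then $J$ is isomorphic in $\Dfl$ to a shift of $K$, by
local duality.
\item[(c)] If $M\in\Db$ has finite injective dimension, then
$K\otimes M\in\thick(J)$. Indeed, $K\otimes E(R/\mathfrak p)$ is contractible
for $\mathfrak p\neq\m$, and a minimal injective resolution of $M$ contains
only finitely many copies of $E$.
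\end{enumerate}
\end{hpg}

\begin{hpg}[Weighted complexes]\label{weighted}
A \emph{weighted complex} is a formal sum $X=\sum_iw_iX^{(i)}$, where the
$w_i$ are positive real numbers and the $X^{(i)}$ are complexes of finitely
generated free modules. We require that the $X^{(i)}$ vanish below a common
degree, and that only finitely many are non-zero in any given degree. For
$N\in\Dfl$ we put
\[
  r_n(X)=\sum_iw_i\rank X^{(i)}_n,\qquad
  h_n(N\otimes X)=\sum_iw_i\,\ell\HH_n(N\otimes X^{(i)}).
\]
Both sums are finite. Shifts, truncations and duals are formed summand by
summand, and tensor products are extended bilinearly. A triangle of weighted
complexes is a family of triangles, one for each summand, in which the three
terms carry the same weight. Thus $h_n$ is subadditive on triangles.
Filtering the summands of $X$ by their truncations gives
\[
  \tag{$*$}
  h_n(N\otimes X\otimes Y)\;\leqslant\;\sum_m r_m(X)\,h_{n-m}(N\otimes Y).
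\]
\end{hpg}

\begin{hpg}[Unfolding a finite complex]\label{unfolding}
Let $G$ be a finite complex, $t>0$ a real number, and $L\geqslant1$ an
integer. Define
\[
  \langle G,t\rangle=\sum_{a\in\mathbb Z}\frac{t^a}{P_G(t)}\,
     \Sigma^{-a}G_{>a},
  \qquad
  \langle G,t\rangle^L=\sum_{a\in\mathbb Z}\frac{t^a}{P_G(t)}\,
     \Sigma^{-a}G_{(a-L,a]} .
\]
The first lies in degrees $n\geqslant1$, and the second in degrees
$-L<n\leqslant0$. In these degrees both have $r_n=t^{-n}$, whatever $G$ is.

The differential $G_{a+1}\to G_a$ defines a chain map
$\Sigma^{-1}G_{>a}\to G_{(a-L,a]}$ with cone $G_{>a-L}$. Reindexing the cones
by $a-L$, we get a triangle
\[
  \tag{$\dagger$}
  \Sigma^{-1}\langle G,t\rangle\longrightarrow\langle G,t\rangle^L
  \longrightarrow t^L\,\Sigma^{-L}\langle G,t\rangle\longrightarrow
\]
whose first map has all its entries in $\m$.
\end{hpg}

\begin{dfn}\label{dfn:system}
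Let $N\in\Dfl$ and $t_1,\dots,t_j>0$. Consider a sequence of $j$--tuples of
finite complexes $(G_1^\nu,\dots,G_j^\nu)_{\nu\geqslant1}$, and put
\[
  Y^\nu=\langle G_1^\nu,t_1\rangle\otimes\cdots\otimes
        \langle G_j^\nu,t_j\rangle .
\]
The sequence is an \emph{$N$--system} of \emph{size} $j$ with \emph{weights}
$t_1,\dots,t_j$ if there is an integer $n_0$, called a \emph{threshold}, such
that
\[
  \lim_{\nu\to\infty}h_n(N\otimes Y^\nu)=0
  \quad\text{for each } n\geqslant n_0 .
\]
For $j=0$ we have $Y^\nu=R$, and the condition is automatic.

Let $\alpha(N,t)$ be the supremum of the sizes of the $N$--systems in which
all weights equal $t$. The \emph{growth spectrum} of $R$ is the function
\[
  \alpha_R(t)=\alpha(K,t).
\]
\end{dfn}

\begin{rmk}\label{rmk:bounded}
The ranks $r_n(Y^\nu)$ do not depend on $\nu$. By $(*)$, the numbers
$h_n(N\otimes Y^\nu)$ are therefore bounded in $\nu$ for each $n$, and they
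vanish for $n<\inf N$. We often omit $\nu$ from the notation; an arrow
``$\to0$'' then refers to $\nu\to\infty$.
\end{rmk}

\section{A condition for Gorensteinness}\label{sec:main}

\noindent
We state the main theorem first, together with the more technical result
which drives it. Their proofs come last in this section.

\begin{thm}\label{thm:main}
Let $R$ be a commutative noetherian local ring of codepth $c$.
\begin{enumerate}
\item[\textup{(a)}] One has $\sum_{t>0}\alpha_R(t)\leqslant c$.
\item[\textup{(b)}] The ring $R$ is Gorenstein if and only if
$\alpha_R(t)=\alpha_R(1/t)$ for all $t>0$.
\item[\textup{(c)}] If $R$ is not Gorenstein, then $\limsup_n(\mu^n)^{1/n}$ is
the largest number $\rho$ for which $\alpha_R(1/\rho)>\alpha_R(\rho)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:key}
Let $N\in\Dfl$ be non-zero, and let $M\in\Db$ have infinite projective
dimension. Assume that $N\Lot M$ belongs to $\thick(N,N^\vee)$. Then $M$ has
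exponential growth, and $\rho=\curv M$ satisfies
$\alpha(N,1/\rho)>\alpha(N,\rho)$.
\end{thm}

\noindent
We start with the formal properties of systems. The important one is (c),
which says that two different conditions can be imposed at no extra cost.

\begin{lem}\label{lem:formal}
The following assertions hold.
\begin{enumerate}
\item[\textup{(a)}] The complexes $N$ for which a given sequence is an
$N$--system form a thick subcategory of $\Dfl$.
\item[\textup{(b)}] Deleting one member from an $N$--system leaves an
$N$--system.
\item[\textup{(c)}] One has
$\alpha(N\oplus N',t)=\min\{\alpha(N,t),\alpha(N',t)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
``(a)'': The function $h_n$ is additive on direct sums and subadditive on
triangles, and a shift only changes the threshold.

``(b)'': Write $Y=Y'\otimes\langle G,t\rangle$. The weighted complex
$\langle G,t\rangle^1$ is concentrated in degree $0$, where it has rank $1$.
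So $(\dagger)$ with $L=1$ gives
$h_n(N\otimes Y')\leqslant(1+t)\,h_{n+1}(N\otimes Y)$.

``(c)'': The inequality ``$\leqslant$'' follows from (a). For the converse,
(b) allows us to start from an $N$--system $(G_i)$ and an $N'$--system
$(G_i')$ of the same size, with all weights $t$.

For finite complexes $G$ and $G'$, filter $\Sigma^{-a}(G\otimes G')_{>a}$ by
the degree $b$ in $G'$. The $b$'th quotient is a sum of $\rank G'_b$ copies
of $\Sigma^{-(a-b)}G_{>a-b}$. Since $P_{G\otimes G'}=P_GP_{G'}$, summing over
$a$ and $b$ gives
\[
  h_n(N\otimes\langle G\otimes G',t\rangle\otimes Z)
  \leqslant h_n(N\otimes\langle G,t\rangle\otimes Z)
\]
for every weighted complex $Z$. Applying this to one factor at a time, we see
that $(G_i\otimes G_i')$ is an $N$--system. By symmetry it is also an
$N'$--system.
\end{proof}

\begin{hpg}[Boxes]\label{boxes}
Let $Y=\bigotimes_{i=1}^j\langle G_i,t_i\rangle$ with $j\geqslant1$. Fix
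$L\geqslant1$ and put $B=\bigotimes_{i=1}^j\langle G_i,t_i\rangle^L$. Then
$\Sigma^{-j}Y$ lies in degrees $\geqslant0$, and $B$ lies in degrees
$\leqslant0$. The tensor product of the first maps in $(\dagger)$ fits into a
triangle
\[
  \Sigma^{-j}Y\stackrel{\delta}{\longrightarrow}B\longrightarrow
  Q\longrightarrow .
\]
Changing one factor at a time, we can write $\delta$ as a composite of $j$
maps, each of which has its entries in $\m$.

By $(\dagger)$, the $i$'th factor of $B$ is an extension of two shifted copies
of $\langle G_i,t_i\rangle$. So $B$ is an iterated extension of $2^j$ terms,
indexed by the set $S\subseteq\{1,\dots,j\}$ of positions where the third
term of $(\dagger)$ is chosen. The term for $S$ is
\[
  t_S^L\;\Sigma^{-j-(L-1)|S|}\,Y,
  \qquad\text{where } t_S=\textstyle\prod_{i\in S}t_i .
\]
The term for $S=\varnothing$ is the source of $\delta$, and $Q$ is an
iterated extension of the others. Hence, for every weighted complex $Z$,
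\[
  \tag{$\ddagger$}
  h_n(N\otimes Z\otimes Q)\leqslant
  \sum_{S\neq\varnothing}t_S^L\;h_{n+j+(L-1)|S|}(N\otimes Z\otimes Y).
\]
In particular, if $Y$ comes from an $N$--system with threshold $n_0$, then
$h_n(N\otimes Q)\to0$ whenever $n+L\geqslant n_0$.
\end{hpg}

\begin{prp}\label{prp:bound}
Assume that $N\in\Dfl$ is non-zero and is an iterated extension of $\lambda$
complexes of $k$--vector spaces. Then every $N$--system, with arbitrary
weights, has size less than $\lambda$. In particular, $\alpha(N,t)$ is finite
for every non-zero $N\in\Dfl$.
\end{prp}

\begin{proof}
First observe that a composite of $\lambda$ maps of free complexes, each with
entries in $\m$, induces zero on $\HH(N\otimes-)$. To see this, choose a
triangle $N'\to N\to N''\to$ in which $N''$ is a complex of $k$--vector spaces
and $N'$ has $\lambda-1$ layers. The first map induces zero on
$\HH(N''\otimes-)$. Its image on $\HH(N\otimes-)$ therefore comes from
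$\HH(N'\otimes-)$, and by induction this is killed by the remaining maps.

Suppose that there is an $N$--system of size $j\geqslant\lambda$, and put
$p=\inf N$. In the notation of \eqref{boxes}, the map $N\otimes\delta$ is zero
on homology. For $L$ large we thus have
\[
  h_p(N\otimes\Sigma^{-j}Y)\leqslant h_{p+1}(N\otimes Q)\to0 .
\]
On the other hand, each summand $V$ of $\Sigma^{-j}Y$ is a minimal complex in
degrees $\geqslant0$. So $\HH_p(N\otimes V)\cong\HH_p(N)\otimes\HH_0(V)$ needs
at least $\rank V_0$ generators. It follows that
\[
  h_p(N\otimes\Sigma^{-j}Y)\geqslant r_0(\Sigma^{-j}Y)=(t_1\cdots t_j)^{-1}
\]
for all $\nu$, which is a contradiction.
\end{proof}

\begin{prp}\label{prp:dual}
For $N\in\Dfl$ one has $\alpha(N^\vee,t)=\alpha(N,1/t)$.
\end{prp}

\begin{proof}
Let $(G_i)$ be an $N$--system of size $j\geqslant1$ with all weights $t$.
Since $N^{\vee\vee}\cong N$, it is enough to show that $(G_i^*)$ is an
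$N^\vee$--system with all weights $1/t$.

Put $X_i'=\langle G_i^*,1/t\rangle$ and $Y'=\bigotimes_iX_i'$. With $b=-a-1$
we have
\[
  \bigl(\Sigma^{-a}G_{(a-L,a]}\bigr)^*\cong
  \Sigma^{-1}\Sigma^{-b}(G^*)_{(b,b+L]},
  \qquad
  \frac{t^a}{P_G(t)}=t^{-1}\,\frac{(1/t)^b}{P_{G^*}(1/t)} .
\]
Hence $\bigotimes_i(X_i')_{\leqslant L}=t^j\,\Sigma^jB^*$, with $B$ as in
\eqref{boxes}. The left hand side agrees with $Y'$ in degrees $\leqslant L$.

Fix $n>j-\inf N$, and choose $L$ large in terms of $n$, $j$, $N$ and the
threshold. Matlis duality gives
\[
  h_n(N^\vee\otimes Y')=t^j\,h_{n-j}(N^\vee\otimes B^*)
  =t^j\,h_{j-n}(N\otimes B).
\]
Now $N\otimes\Sigma^{-j}Y$ has no homology in degree $j-n<\inf N$. So
$h_{j-n}(N\otimes B)\leqslant h_{j-n}(N\otimes Q)\to0$.
\end{proof}

\noindent
The next result says that a system is not disturbed by complexes which grow
more slowly than it does.

\begin{prp}\label{prp:slow}
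Let $(Y^\nu)$ come from an $N$--system with all weights $t$. Let $(Z^\nu)$ be
weighted complexes which vanish below a common degree, and assume that:
\begin{enumerate}
\item[\textup{(1)}] there is an $n_1$ with $h_n(N\otimes Z^\nu)\to0$ for all
$n\geqslant n_1$;
\item[\textup{(2)}] there are $s>t$ and $A>0$ with
$r_m(Z^\nu)\leqslant As^{-m}$ for all $m$ and $\nu$.
\end{enumerate}
Then $h_n(N\otimes Z^\nu\otimes Y^\nu)\to0$ for all $n\geqslant n_1+j$, where
$j$ is the size of the system.
\end{prp}

\begin{proof}
We may assume $j\geqslant1$. Put $u_n=\limsup_\nu h_n(N\otimes Z\otimes Y)$,
and let $n_0$ be a threshold for the system. In the finite sum
$\sum_mr_m(Z)\,h_{n-m}(N\otimes Y)$, only the terms with
$\inf N\leqslant n-m<n_0$ survive in the limit. By $(*)$, (2) and Remark
\eqref{rmk:bounded}, there is thus a constant $A'$ with
$u_n\leqslant A's^{-n}$ for all $n$.

Fix $n\geqslant n_1$. Since $B$ lies in degrees $\leqslant0$, we get
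$h_n(N\otimes Z\otimes B)\to0$ from $(*)$ and (1). The triangle in
\eqref{boxes} and $(\ddagger)$ now give
\[
  u_{n+j}\leqslant\sum_{S\neq\varnothing}t^{L|S|}\,u_{n+1+j+(L-1)|S|}
  \leqslant A''\sum_{S\neq\varnothing}(t/s)^{L|S|},
\]
where $A''$ does not depend on $L$. Letting $L\to\infty$ shows that
$u_{n+j}=0$.
\end{proof}

\noindent
Finally we need a way to enlarge systems. The following is proved in Section
\ref{sec:existence}.

\begin{prp}\label{prp:enlarge}
Let $N\in\Dfl$ be non-zero, let $M\in\Db$ have infinite projective dimension,
and assume that $N\Lot M$ has bounded homology. Then the inequality
\[
  \alpha(N,t)\;\geqslant\;\alpha\bigl(N\oplus(N\Lot M),\,t\bigr)+1
\]
holds for $t=1/\curv M$. If $M$ does not have exponential growth, then it also
holds for $t=1$.
\end{prp}

\begin{proof}[Proof of Theorem \eqref{thm:key}]
Let $t$ be a number for which Proposition \eqref{prp:enlarge} gives its
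inequality. By Lemma \eqref{lem:formal}(a)(c) and Proposition
\eqref{prp:dual},
\[
  \alpha(N,t)\geqslant\alpha(N\oplus N^\vee,t)+1
  =\min\{\alpha(N,t),\alpha(N,1/t)\}+1 .
\]
These numbers are finite by Proposition \eqref{prp:bound}, so
$\alpha(N,t)>\alpha(N,1/t)$. For $t=1/\rho$ this is the desired inequality.
For $t=1$ it is absurd, and hence $M$ has exponential growth.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{thm:main}]
``(a)'': Let $t_1>\cdots>t_q>0$, and for each $i$ choose a $K$--system of size
$\alpha_R(t_i)$ with all weights $t_i$. We show by induction on $q$ that
together they form a $K$--system. Let $Z$ be the weighted complex belonging to
the first $q-1$ systems. Its ranks are bounded by a polynomial times
$t_{q-1}^{-m}$. So Proposition \eqref{prp:slow} applies with any $s$ between
$t_q$ and $t_{q-1}$, and this completes the induction.

The complex $K$ is an iterated extension of the $c+1$ complexes
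$\Sigma^i\HH_i(K)$. Proposition \eqref{prp:bound} now gives
$\sum_i\alpha_R(t_i)\leqslant c$.

``(b) and (c)'': By Proposition \eqref{prp:dual} we have
$\alpha(J,t)=\alpha_R(1/t)$. If $R$ is Gorenstein, then $J$ is a shift of $K$,
so $\alpha_R$ is symmetric.

Assume that $R$ is not Gorenstein. By \eqref{notation}(b), the complex $J$ has
infinite projective dimension, and its curvature is
$\rho=\limsup_n(\mu^n)^{1/n}$. Since $K\otimes J\in\thick(J)$, Theorem
\eqref{thm:key} applies to $N=K$ and $M=J$. It gives
$\alpha_R(1/\rho)>\alpha_R(\rho)$.

Now let $\sigma>\rho$. Proposition \eqref{prp:slow} with $Z^\nu=F_J$ shows
that each $K$--system with all weights $1/\sigma$ is a $(K\otimes J)$--system.
By \eqref{notation}(a) and Lemma \eqref{lem:formal}(a), it is then a
$J$--system. Hence
$\alpha_R(1/\sigma)\leqslant\alpha(J,1/\sigma)=\alpha_R(\sigma)$.
\end{proof}

\section{Existence of systems}\label{sec:existence}

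\noindent
This section is devoted to Proposition \eqref{prp:enlarge}. The new member of
the system will be a long segment of the resolution of $M$, chosen so that
its two ends carry little weight. Throughout, $M\in\Db$ has infinite
projective dimension, and we write $F=F_M$ and $\beta_i=\beta_i(M)$.

\begin{dfn}\label{dfn:critical}
A number $t>0$ is \emph{critical} for $M$ if, for every $\nu\geqslant1$, there
are integers $u\geqslant\max\{0,\sup M\}$ and $v\geqslant u+2\nu$ such that
\[
  \sum_{u<i\leqslant u+\nu}\beta_it^i\;+\sum_{v-\nu<i\leqslant v}\beta_it^i
  \;\leqslant\;\frac1\nu\sum_{u<i\leqslant v}\beta_it^i .
\]
\end{dfn}

\begin{lem}\label{lem:critical}
The number $1/\curv M$ is critical for $M$. If $M$ does not have exponential
growth, then $1$ is critical for $M$.
\end{lem}

\begin{proof}
Suppose that the condition in \eqref{dfn:critical} fails for some $t$ and
$\nu$. Divide the integers $i>\max\{0,\sup M\}$ into consecutive blocks of
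length $\nu$, and collect these into consecutive groups of $4\nu$ blocks. Let
$s_m>0$ be the sum of $\beta_it^i$ over the $m$'th group, where
$m\geqslant0$.

Assume that $s_{m-1}\leqslant2s_m$ and $s_{m+1}\leqslant2s_m$ for some
$m\geqslant1$. Then each of the groups $m-1$ and $m+1$ contains a block whose
sum is at most $s_m/(2\nu)$. The interval which starts with the first of these
blocks and ends with the second satisfies the condition, contrary to our
assumption. Hence
\[
  \max\{s_{m-1},s_{m+1}\}>2s_m\quad\text{for all } m\geqslant1 .
\]
If $s_{m+1}>2s_m$ holds for one $m$, then this inequality forces it to hold for
all larger $m$. If it never holds, then $s_{m-1}>2s_m$ for all $m\geqslant1$.

In the first case $\limsup_i(\beta_it^i)^{1/i}>1$, and in the second case
$\limsup_i(\beta_it^i)^{1/i}<1$. So $t\neq1/\curv M$. For $t=1$ the second case
cannot occur, as the $s_m$ are positive integers, and the first case gives
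exponential growth.
\end{proof}

\begin{proof}[Proof of Proposition \eqref{prp:enlarge}]
By Lemma \eqref{lem:critical}, it suffices to prove the inequality when $t$ is
critical for $M$. Let $(Y^\mu)_{\mu\geqslant1}$ come from a system for
$N\oplus(N\Lot M)$ with all weights $t$. Put $p=\inf N$, and choose a threshold
$n_0\geqslant p$. For each $\nu$, take $u$ and $v$ as in \eqref{dfn:critical}
and put $G^\nu=F_{(u,v]}$.

Fix $n>n_0$, put $w=n-p$, and let $\nu\geqslant w$. Writing $G=G^\nu$, we have
\[
  h_n(N\otimes\langle G,t\rangle\otimes Y^\mu)
  =\sum_a\frac{t^a}{P_G(t)}\;h_{n+a}(N\otimes G_{>a}\otimes Y^\mu).
\]
We split this sum into two parts.

\medskip\noindent
\emph{The terms with $a<u$ or $a\geqslant v-w$.} By $(*)$ and Remark
\eqref{rmk:bounded},
\[
  h_{n+a}(N\otimes G_{>a}\otimes Y^\mu)\leqslant
  A_n\sum_{m=1}^{w}\rank G_{a+m},
\]
where $A_n$ is independent of $a$, $\mu$ and $\nu$. For the values of $a$ under
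consideration, each non-zero $G_{a+m}$ is among the first $w$ or the last $w$
terms of $G$. Each such term occurs for at most $w$ pairs $(a,m)$, and
$t^a=t^{-m}t^{a+m}$. By the choice of $u$ and $v$, this part of the sum is
therefore at most $A_n'/\nu$, where $A'_n$ is independent of $\mu$ and $\nu$.

\medskip\noindent
\emph{The terms with $u\leqslant a<v-w$.} Here $G_{>a}$ is a subcomplex of
$F_{>a}$, with quotient $F_{>v}$. The homology of
$N\otimes F_{>v}\otimes Y^\mu$ lies in degrees $\geqslant p+v+1\geqslant n+a+2$.
So in degree $n+a$ we may replace $G_{>a}$ by $F_{>a}$. The exact sequence
$0\to F_{\leqslant a}\to F\to F_{>a}\to0$ and $(*)$ then give
\begin{multline*}
  h_{n+a}(N\otimes G_{>a}\otimes Y^\mu)\\
  \leqslant h_{n+a}\bigl((N\Lot M)\otimes Y^\mu\bigr)
  +\sum_{i\leqslant a}\beta_i\,h_{n+a-1-i}(N\otimes Y^\mu).
\end{multline*}
The right hand side has finitely many terms. All of them are taken in degrees
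$\geqslant n_0$, because $a\geqslant0$ and $n>n_0$. Hence it tends to $0$ as
$\mu\to\infty$.

\medskip\noindent
For each $\nu$ we can thus choose $\mu(\nu)$ so large that the second part of
the sum is at most $1/\nu$ for all $n$ with $n_0<n\leqslant p+\nu$. Then
\[
  h_n(N\otimes\langle G^\nu,t\rangle\otimes Y^{\mu(\nu)})
  \leqslant(A_n'+1)/\nu\to0
\]
for each $n>n_0$. We have obtained an $N$--system with one more member, and
all its weights are $t$.
\end{proof}

\section{When does a totally acyclic complex detect a module?}\label{sec:tac}

\noindent
Recall that an acyclic complex $T$ of projective modules is \emph{totally
acyclic} if $\Hom_R(T,P)$ is acyclic for every projective module $P$. The
cokernels of the differentials in such complexes are the \emph{Gorenstein
projective} modules. The goal of this section is the following theorem.

\begin{thm}\label{thm:tac}
Let $M$ be a finitely generated module of infinite projective dimension, and
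put $\rho=\curv M$. Assume that $M$ does not have exponential growth, or that
$\alpha_R(1/\rho)\leqslant\alpha_R(\rho)$. Then there is a totally acyclic
complex $T$ of projective modules such that $M\otimes T$ is not acyclic.

Consequently, there is a Gorenstein projective module $G$ with
$\Tor^R_i(M,G)\neq0$ for all $i\geqslant1$.
\end{thm}

\begin{rmk}
Over a Gorenstein ring the second hypothesis always holds. Over other rings
some hypothesis is necessary. For instance, let $R$ be artinian and not
Gorenstein. Then $E$ has infinite projective dimension, but
$(E\otimes T)^\vee\cong\Hom_R(T,R)$ is acyclic for every totally acyclic $T$.
\end{rmk}

\noindent
Compact generation enters through the next proposition. The argument is that
of Iyengar and Krause \cite[sec.\,5]{IK}, with $K$ and $J$ in place of the ring
and its dualizing complex.

\begin{prp}\label{prp:tac}
Let $M$ be a finitely generated module with $K\otimes M\notin\thick(K,J)$. Then
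$M\otimes T$ is non-acyclic for some totally acyclic complex $T$ of projective
modules.
\end{prp}

\begin{proof}
Flat $R$--modules have finite projective dimension, as $\dim R$ is finite
\cite{RG}. So $\sK(\Proj\,R)$ is compactly generated by
\cite[thm.\,2.4]{J1}, see also \cite{HJ}.

Let $X$ be a bounded complex of finitely generated modules, and let $P$ be a
complex of projective modules. The complex $\Hom_R(F_X^*,P)$ is the product
totalization of $F_X\otimes P$. The cone $V$ of $F_X\to X$ is acyclic and
bounded below, and each $V\otimes P_n$ is acyclic. So the product totalization
of $V\otimes P$ is acyclic: a preimage of a cycle can be constructed one
component at a time, starting from the lowest degree of $V$. It follows that
\[
  \Hom_{\sK(\Proj\,R)}(\Sigma^nF_X^*,P)\cong\HH_n(X\otimes P).
\]
In particular $F_X^*$ is compact. The contravariant functor $X\mapsto F_X^*$
from $\Db$ to $\sK(\Proj\,R)$ is triangulated and fully faithful. Its essential
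image is thick, because idempotents split in $\Db$.

Let $\mathsf L$ be the localizing subcategory generated by $F_K^*$ and $F_J^*$.
We use two facts from \cite[secs.\,1 and 2]{N1}. Every compact object in
$\mathsf L$ belongs to $\thick(F_K^*,F_J^*)$. Every object $U$ fits into a
triangle $U'\to U\to P\to$, where $U'\in\mathsf L$ and $P$ receives no non-zero
maps from $\mathsf L$.

Take $U=F_{K\otimes M}^*$. By the first fact and our hypothesis,
$U\notin\mathsf L$. So the map $U\to P$ is non-zero, as otherwise $U$ would be
a summand of $U'$. The displayed formula shows that $K\otimes M\otimes P$ is
not acyclic, whereas $K\otimes P$ and $J\otimes P$ are acyclic. For $J$ we have
used that $-\otimes P$ preserves quasi--isomorphisms between bounded complexes.

Put $T=K\otimes P$. This is an acyclic complex of projective modules, and
$M\otimes T$ is not acyclic. The complex
$E\otimes T\cong\Sigma^eJ\otimes P$ is acyclic, and
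$E(R/\mathfrak p)\otimes T$ is contractible for $\mathfrak p\neq\m$. Hence
$I\otimes T$ is acyclic for every injective module $I$. By
\cite[thm.\,4.4]{SS}, an acyclic complex of projective modules with this
property is totally acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{thm:tac}]
Theorem \eqref{thm:key} with $N=K$ shows that $K\otimes M\notin\thick(K,J)$, so
Proposition \eqref{prp:tac} provides $T$. Let $G$ be the direct sum of the
cokernels of all differentials of $T$. Then $G$ is Gorenstein projective, and
$\Tor_i^R(M,G)\cong\bigoplus_n\HH_n(M\otimes T)$ for every $i\geqslant1$.
\end{proof}

\section{Summary}\label{sec:summary}

\noindent
We collect some consequences of the preceding sections, and compute two
families of growth spectra.

\begin{enumerate}
\item If $R$ has a finitely generated module of infinite projective dimension
whose Betti numbers are bounded by a polynomial, then $R$ has a non-projective
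Gorenstein projective module. Conversely, if all Gorenstein projective modules
are projective, then every finitely generated module of infinite projective
dimension has exponential growth.

\emph{References:} \eqref{thm:tac}.\smallskip

\item If $\alpha_R(t)$ and $\alpha_R(1/t)$ are both positive for some $t$, then
$R$ has a non-projective Gorenstein projective module. Indeed,
$\alpha(K\oplus J,t)>0$ while $\alpha(k,t)=0$. So $k$, and hence $K\otimes k$,
lies outside $\thick(K,J)$.

\emph{References:} \eqref{lem:formal}, \eqref{prp:bound}, \eqref{prp:dual},
and \eqref{prp:tac}.\smallskip

\item Let $M$ belong to the thick subcategory of $\Db$ generated by the
complexes of finite projective dimension and those of finite injective
dimension. Then $K\otimes M\in\thick(K,J)$. So $M$ has finite projective
dimension or exponential growth.

\emph{References:} \eqref{notation}(c) and \eqref{thm:key}.\smallskip

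\item Let $C\in\Db$ be semidualizing, that is, the homothety
$R\to\RHom_R(C,C)$ is an isomorphism. Then every $M\in\thick(R,C)$ has finite
projective dimension or exponential growth. To see this, put
$N=K\oplus(K\otimes C)^\vee$. We have
\[
  (K\otimes C)^\vee\Lot C\cong\RHom_R(C,K\otimes C)^\vee\cong K^\vee .
\]
Thus $N\Lot C\cong N^\vee$, and so $N\Lot M\in\thick(N,N^\vee)$. The case $M=C$
is due to \cite{EG}.

\emph{References:} \eqref{thm:key}.\smallskip

\item Let $R=R_1\otimes_k\cdots\otimes_kR_q$, where $R_i=k\ltimes k^{w_i}$ and
$w_i\geqslant1$. Then $\alpha_R(t)$ is the number of $i$ with $t=1/w_i$. In
other words, it is the multiplicity of $-t$ as a zero of the Hilbert series
$\prod_i(1+w_iz)$.

Indeed, $\alpha_R(t)=\alpha(R,t)$ because $R$ is artinian. Let $M_i$ be the
quotient of $R$ by the maximal ideal of $R_i$. These modules are jointly
Tor-independent, and $\curv M_i=w_i$. Apply Proposition \eqref{prp:enlarge}
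successively to those $M_i$ with $w_i=1/t$, starting from $N=R$ and replacing
$N$ by $N\oplus(N\otimes M_i)$ at each step. This gives the lower bound.
Equality follows since $\m^{q+1}=0$, so that the proof of
\eqref{thm:main}(a) yields $\sum_t\alpha_R(t)\leqslant q$.

\emph{References:} \eqref{notation}(a), \eqref{prp:bound}, and
\eqref{prp:enlarge}.\smallskip

\item Let $R$ be Gorenstein with $\m^3=0$ and $e\geqslant3$. It is well known
that $k$ has Poincar\'e series $1/(1-ez+z^2)$, so $\rho=\curv k$ is the larger
zero of $1-ez+z^2$. Proposition \eqref{prp:enlarge} gives
$\alpha_R(1/\rho)\geqslant1$, and by symmetry $\alpha_R(\rho)\geqslant1$. As
in (5) we have $\sum_t\alpha_R(t)\leqslant2$. So the growth spectrum consists
of the two simple points $\rho$ and $1/\rho$.

\emph{References:} \eqref{thm:main}, \eqref{prp:bound}, and
\eqref{prp:enlarge}.
\end{enumerate}

\medskip\noindent
Avramov, Buchweitz and \c{S}ega \cite{ABS} asked whether vanishing of
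$\Ext_R(D,R)$, for a dualizing complex $D$, forces $R$ to be Gorenstein. We do
not settle this, but the growth spectrum restricts the possible
counterexamples.

\begin{prp}\label{prp:ABS}
Assume that $R$ is not Gorenstein, and that it has a dualizing complex $D$ for
which $\RHom_R(D,R)$ has bounded homology. Then there is a $\rho>1$ with
$\alpha_R(\rho)\geqslant1$ and $\alpha_R(1/\rho)\geqslant2$.
\end{prp}

\begin{proof}
The complex $J$ is a shift of $K\otimes D$. So
$(J\Lot J)^\vee\cong\RHom_R(J,K)$ is a shift of
$\RHom_R(D,R)\otimes K^*\otimes K$, and has bounded homology. Put
$\rho=\curv J$. Propositions \eqref{prp:dual} and \eqref{prp:enlarge}, with
$N=M=J$, give $\alpha_R(\rho)=\alpha(J,1/\rho)\geqslant1$. By Theorem
\eqref{thm:main}(c) we have $\alpha_R(1/\rho)>\alpha_R(\rho)$. This also
excludes $\rho=1$.
\end{proof}

\noindent
Items (5) and (6) suggest a closer link with Stanley's theorem than we are able
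to prove:

\begin{hpg}[Question]
Let $R$ be an artinian Koszul algebra. Is $\alpha_R(t)$ bounded by the
multiplicity of $-t$ as a zero of the Hilbert series of $R$?
\end{hpg}

\begin{thebibliography}{99}

\bibitem{AS} H. Altmann and S. K. Sather-Wagstaff, \emph{On Gerko's strongly
Tor-independent modules}, arXiv:2012.03361.

\bibitem{Av} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on
commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{ABS} L. L. Avramov, R.-O. Buchweitz, and L. M. \c{S}ega,
\emph{Extensions of a dualizing complex by its ring: commutative versions of a
conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem{EG} \emph{Exponential growth of Bass numbers over local rings},
preprint (2026), arXiv:2612.28548.

\bibitem{Ge} A. Gerko, \emph{On the structure of the set of semidualizing
complexes}, Illinois J. Math. \textbf{48} (2004), 965--976.

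\bibitem{HJ} H. Holm and P. J{\o}rgensen, \emph{Compactly generated homotopy
categories}, Homology Homotopy Appl. \textbf{9} (2007), 257--274.

\bibitem{HJS} M. T. Hughes, D. A. Jorgensen, and L. M. \c{S}ega, \emph{Acyclic
complexes of finitely generated free modules over local rings}, Math. Scand.
\textbf{105} (2009), 85--98.

\bibitem{IK} S. Iyengar and H. Krause, \emph{Acyclicity versus total acyclicity
for complexes over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{JL} D. A. Jorgensen and G. J. Leuschke, \emph{On the growth of the
Betti sequence of the canonical module}, Math. Z. \textbf{256} (2007),
647--659.

\bibitem{J1} P. J{\o}rgensen, \emph{The homotopy category of complexes of
projective modules}, Adv. Math. \textbf{193} (2005), 223--232.

\bibitem{J2} P. J{\o}rgensen, \emph{Existence of Gorenstein projective
resolutions and Tate cohomology}, J. Eur. Math. Soc. \textbf{9} (2007), 59--76.

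\bibitem{Ki} K. Kimura, \emph{On some problems concerning the growth of Betti
numbers}, preprint (2026), arXiv:2610.29309.

\bibitem{N1} A. Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{25} (1992), 547--566.

\bibitem{N2} A. Neeman, \emph{The homotopy category of flat modules, and
Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{SS} J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular
compactness and definability for $\Sigma$-cotorsion and Gorenstein modules},
Selecta Math. (N.S.) \textbf{26} (2020), Paper No. 23.

\bibitem{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv.
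Math. \textbf{28} (1978), 57--83.

\bibitem{Sto} J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Locally well generated
homotopy categories of complexes}, Doc. Math. \textbf{15} (2010), 507--525.

\end{thebibliography}

\end{document}
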